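\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\W}{\mathcal W}
\newcommand{\Pc}{\mathcal P}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathscr L}
\newcommand{\HH}{\mathscr H}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{hyp}{Assumption}
\numberwithin{equation}{section}

\title{A short proof of well-posedness and long-time behavior\\
for ergodic distribution dependent BSDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
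We give a short proof of the theorem of Desbouis and Richou on existence and
uniqueness for ergodic distribution dependent BSDEs. It rests on a coupling in
which one change of probability adds the same drift to both Brownian motions.
With this coupling, a single backward argument covers the strong and the weak
dissipativity regimes, with no discounting and no compactness. In the strong
regime the noise may be degenerate. The exponential long-time behavior of the
finite horizon BSDE follows from the same estimate.
\end{abstract}

{\small\textbf{Keywords:} McKean-Vlasov SDE, Ergodic BSDE, Coupling}

\section{Introduction}

This paper concerns the ergodic backward stochastic differential equation (EBSDE)
\begin{equation}\label{EBSDE}
Y_t=Y_T+\int_t^T\big(f(X_s,\mu_s,Z_s)-\lambda\big)\dd s-\int_t^TZ_s\,\dd W_s,
\qquad 0\le t\le T<\infty .
\end{equation}
One looks for a real process $Y$, an $\R^{1\times d}$-valued process $Z$ and a
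number $\lambda$, given
\begin{itemize}
\item a $d$-dimensional Brownian motion $W$ and a deterministic generator $f$,
\item the flow of laws $(\mu_t)_{t\ge0}$ of the McKean-Vlasov SDE
\begin{equation}\label{MV}
\dd\bar X_t=b(\bar X_t,\mu_t)\dd t+\sigma(\bar X_t,\mu_t)\dd W_t,
\qquad \mu_t=\LL(\bar X_t),\quad\mu_0=\mu,
\end{equation}
\item the solution $X$ of the decoupled SDE
\begin{equation}\label{SDE}
\dd X_t=b(X_t,\mu_t)\dd t+\sigma(X_t,\mu_t)\dd W_t,\qquad X_0=x.
\end{equation}
\end{itemize}

Without distribution dependence, EBSDEs go back to Fuhrman, Hu and Tessitore
\cite{FHT} for strongly dissipative drifts, and to Debussche, Hu and Tessitore
\cite{DHT} for weakly dissipative ones. Hu, Madec and Richou \cite{HMR} used them
to describe finite horizon BSDEs in large time, and Hu and Lemonnier \cite{HL}
allowed multiplicative noise. The main theorem of Desbouis and Richou
\cite[Theorem 3.4]{DR} solves \eqref{EBSDE} under either kind of dissipativity.
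Our aim is a simpler proof of that theorem.

The difficulty is to compare two initial conditions, uniformly in the horizon.
Linearizing $f$ in $z$ produces a bounded process $\beta$, which has to be removed
from \emph{both} equations by Girsanov's theorem. This is immediate when the two
equations have the same noise, but then they do not contract under weak
dissipativity. Reflection restores contraction, but it also reflects $\beta$. We
make the two noises \emph{independent} in the direction joining the two particles,
and leave them synchronous otherwise. This coupling still contracts, and it lets us
add the same $\beta$ to both noises. The comparison then takes a few lines, for
$x$ and $\mu$ together (Lemma \ref{lem:reg}). A second estimate shows that the
finite horizon BSDE forgets its terminal condition (Lemma \ref{lem:forget}).
Existence, uniqueness and the long-time behavior all follow from it.

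\medskip
\textbf{Comparison with other works.}
The proof in \cite{DR} solves discounted BSDEs, proves equicontinuity separately in
each regime, and extracts a subsequence. In the weak regime, the estimate in $x$
requires a feedback representation of $Z$ and Lipschitz approximations of the
feedback, and the estimate in $\mu$ requires two further inductions. Uniqueness is
reduced to the uniqueness theorem of \cite{HL}. None of these steps is used here.
Besides textbook analysis and stochastic calculus, we only quote the
well-posedness and the Markov property of Lipschitz equations on a bounded time
interval. In the strong regime, \cite{DR} assumes $\sigma$ invertible, and uniformly
elliptic for the uniqueness of $(Y,Z)$. We need neither assumption. For
degenerate noise without distribution dependence, see \cite{GT}.

Several ingredients are borrowed. Using a common Girsanov drift with the
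synchronous coupling is the usual argument under strong dissipativity
\cite{Ri,DR}. The direction $\sigma^{-1}(x)(x-x')$ comes from Lindvall and Rogers
\cite{LR}. The concave distance and the cut-off near the diagonal follow Eberle
\cite{Eb}, and \cite{EGZ,HuMa,DR} for McKean-Vlasov equations. Geiss and Ylinen
\cite{GY} estimate BSDEs, for another purpose, by exchanging part of the noise for
an independent copy. Lemma \ref{lem:forget} adapts the proof of Harris' theorem by
Hairer and Mattingly \cite{HM}, with approximate meeting as in \cite{HMS} and an
overlap bound for Girsanov densities as in \cite{Ma}. Harris-type arguments were
recently applied to EBSDEs in \cite{LLT}, through density estimates, and to
sublinear semigroups in \cite{ZZ}, through Harnack inequalities. Finally, taking
the limit of normalized finite horizon values is known in control theory as
relative value iteration \cite{AB,AP}. We have not found in the literature the
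coupling of Section \ref{sec:weak} or its use with a common drift.

\medskip
\textbf{Organization.}
Section \ref{sec:SDE} contains the forward estimates. The main theorem is stated and
proved in Section \ref{sec:EBSDE}. Section \ref{sec:LTB} is a complement, which
recovers \cite[Theorems 4.1 and 4.3]{DR}. The gradient estimate and the control
application of \cite{DR} are not revisited.

\medskip
\textbf{Notations.}
We fix $q\ge0$, $\epsilon\in(0,1]$ and $K\ge0$, which will be the constants of the
generator, and we set $p=2q+2$.
\begin{enumerate}
\item \underline{Spaces:} $\Pc_l$ is the set of probability measures on $\R^d$ with
$\|\mu\|_l:=(\int|y|^l\mu(\dd y))^{1/l}<\infty$, and $\W_l$ is its Wasserstein
distance. Points of $\X:=\R^d\times\Pc_p$ are written $\xi=(x,\mu)$, and
$\Xi_t=\Xi_t^\xi:=(X_t,\mu_t)$. Primes refer to a second initial condition $\xi'$.
\item \underline{Norms:} Matrices carry the Frobenius norm. We put $k=2$ in the
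strong regime and $k=1$ in the weak regime, and define
\begin{gather*}
V(\xi)=1+|x|+\|\mu\|_p,\qquad d_k(\xi,\xi')=|x-x'|+\W_k(\mu,\mu'),\\
\rho(\xi,\xi')=\big(V(\xi)+V(\xi')\big)^{q+1-k/2}\,d_k(\xi,\xi')^{k\epsilon/2},\\
\|g\|_V=\sup_\xi\frac{|g(\xi)|}{V(\xi)^{q+1}},\qquad
[g]=\sup_{\xi\ne\xi'}\frac{|g(\xi)-g(\xi')|}{\rho(\xi,\xi')}.
\end{gather*}
Writing $V'=V(\xi')$, we have $d_1\le d_k\le V+V'$, and therefore
\begin{equation}\label{rho}
(V+V')^q\,d_1^{\,\epsilon}\le\rho\le(V+V')^{q+1}.
\end{equation}
In particular, if $[g]<\infty$ then $g$ is continuous and $\|g\|_V<\infty$.
\item \underline{Constants:} $C,c>0$ may vary between occurrences. Unless an index
says otherwise, they depend only on $b,\sigma,f$ and the constants in the
assumptions.
\end{enumerate}

\section{The forward McKean-Vlasov SDE}\label{sec:SDE}

Throughout, $b$ and $\sigma$ are Lipschitz on $\R^d\times\Pc_2$, with values in $\R^d$
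and $\R^{d\times d}$, and $\sigma$ is bounded. For $\mu\in\Pc_2$, equations \eqref{MV}
and \eqref{SDE} then have unique strong solutions, which are unique in law
\cite[Section 4.2]{CD}. Hence $(\mu_t)_s=\mu_{t+s}$, and \eqref{SDE} has marginals
$\mu_t$ when $X_0\sim\mu$. We always assume one of the next two conditions. They are
the conditions on $b,\sigma$ in \cite[Theorem 3.4]{DR}, with the invertibility of
$\sigma$ removed from the first.

\begin{hyp}[$\HH_1$, strong regime]
For all $x,x',\mu,\mu'$ and all square integrable random vectors $U,U'$,
\begin{enumerate}
\item $\E\langle U-U',b(U,\LL(U))-b(U',\LL(U'))\rangle\le-\nu\,\E|U-U'|^2$,
\item $\langle x-x',b(x,\mu)-b(x',\mu)\rangle\le-\eta|x-x'|^2$,
\item $\frac12\|\sigma(x,\mu)-\sigma(x',\mu')\|^2\le
K^\sigma_x|x-x'|^2+K^\sigma_\LL\W_2(\mu,\mu')^2$,
\item $\eta\ge\nu>K^\sigma_x+\max\{K^\sigma_\LL,\,K\sqrt{2K^\sigma_x}\}$.
\end{enumerate}
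\end{hyp}

\begin{hyp}[$\HH_2$, weak regime]
$\sigma$ does not depend on $\mu$ and, for all $x,x',\mu,\mu'$,
\begin{enumerate}
\item $|b(x,\mu)-b(x',\mu')|\le K^b_x|x-x'|+K^b_\LL\W_1(\mu,\mu')$,
\item $\langle x-x',b(x,\mu)-b(x',\mu)\rangle\le-\eta|x-x'|^2$ whenever $|x-x'|>R$,
\item $\sigma\sigma^\top\ge\sigma_0^2I_d$ with $\sigma_0>0$, and
$\frac12\|\sigma(x)-\sigma(x')\|^2\le K^\sigma_x|x-x'|^2$,
\item $0\le K^b_\LL<(\eta-K^\sigma_x)\exp\big(-\frac{\eta+2K^b_x}{2\sigma_0^2}R^2\big)$.
\end{enumerate}
\end{hyp}

A progressively measurable $\R^d$-valued process $\beta$ is \emph{admissible} if
$|\beta|\le K$. A \emph{coupling} is a pair $W,W'$ of $d$-dimensional Brownian motions
with respect to one filtration. Given a coupling, $X$ is driven by $W$ and $X'$ by $W'$.

\begin{thm}\label{thm:coupling}
\begin{enumerate}
\item For $\mu,\mu'\in\Pc_2$ and $t\ge0$, we have
$\W_k(\mu_t,\mu'_t)\le Ce^{-ct}\W_k(\mu,\mu')$.
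\item For $\xi,\xi'\in\X$ there is a coupling with the following property. For each
admissible $\beta$ and each $T$, there is a probability $\Q\sim\P$ with square
integrable density, equal to $\P$ if $\beta=0$, under which both
$W-\int_0^\cdot\beta_s\dd s$ and $W'-\int_0^\cdot\beta_s\dd s$ are Brownian motions on
$[0,T]$, and
\[
\E^\Q\big[|X_t-X'_t|^k\big]^{1/k}\le Ce^{-ct}d_k(\xi,\xi'),\qquad t\le T.
\]
\end{enumerate}
\end{thm}

In the proof we write $r_t=|X_t-X'_t|$, $D_t=\W_k(\mu_t,\mu'_t)$,
$\Delta b=b(\Xi_t)-b(\Xi'_t)$ and $\Delta\sigma=\sigma(\Xi_t)-\sigma(\Xi'_t)$. For point 1,
we take $\beta=0$ and draw $(X_0,X'_0)$, independently of the noise, from a
$\W_k$-optimal coupling of $\mu$ and $\mu'$. In that case $D_t^k\le\E[r_t^k]$, with
equality at $t=0$.

\subsection{The strong dissipative framework}

\begin{proof}[Proof of Theorem \ref{thm:coupling} under $(\HH_1)$]
Take $W'=W$, and let $\Q$ be given by Girsanov's theorem. For point 1, It\^o's
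formula gives
$\frac{\dd}{\dd t}\E[r_t^2]\le-2(\nu-K^\sigma_x-K^\sigma_\LL)\E[r_t^2]$.
For point 2, set $m=\eta-K^\sigma_x-K\sqrt{2K^\sigma_x}>0$. Under $\Q$ the drift of
$X-X'$ is $\Delta b+\Delta\sigma\beta$, so
\[
\frac{\dd}{\dd t}\E^\Q[r_t^2]\le\E^\Q\big[-2mr_t^2+Cr_tD_t+CD_t^2\big]
\le-m\,\E^\Q[r_t^2]+CD_t^2 .
\]
Point 1 and Gr\"onwall's lemma conclude.
\end{proof}

\subsection{The weak dissipative framework}\label{sec:weak}

\begin{proof}[Proof of Theorem \ref{thm:coupling} under $(\HH_2)$]
\emph{Step 1: the coupling.} Fix $\delta>0$ and put $\delta_t=\delta e^{-t}$. For
$x\ne x'$ let
\[
r=|x-x'|,\quad e=\frac{x-x'}{r},\quad
n=\frac{\sigma(x)^{-1}e}{|\sigma(x)^{-1}e|},\quad
n'=\frac{\sigma(x')^{-1}e}{|\sigma(x')^{-1}e|},\quad
\varphi=\frac\pi2\min\Big\{1,\Big(\frac{2r}{\delta_t}-1\Big)_+\Big\}.
\]
Then $\sigma(x)n=\alpha e$ and $\sigma(x')n'=\alpha'e$, with $\alpha,\alpha'\ge\sigma_0$.
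Let $(B,\tilde B,\tilde B')$ be a Brownian motion in $\R^d\times\R\times\R$. Evaluate
the above quantities at $(X_t,X'_t)$, and drive $X$ and $X'$ by
\begin{equation}\label{coupling}
\begin{aligned}
\dd W&=\dd B+n\,\big((\cos\varphi-1)\,n^\top\dd B+\sin\varphi\,\dd\tilde B\big),\\
\dd W'&=\dd B+n'\big((\cos\varphi-1)\,n'^\top\dd B+\sin\varphi\,\dd\tilde B'\big).
\end{aligned}
\end{equation}
The corrections to $\dd B$ are zero for $r\le\delta_t/2$. So $(X,X')$ is defined by an
SDE whose coefficients are Lipschitz, locally uniformly in time. In $W$, the
component $n^\top\dd B$ has simply been replaced by
$\cos\varphi\,n^\top\dd B+\sin\varphi\,\dd\tilde B$, and likewise in $W'$. By L\'evy's
theorem, both are Brownian motions.

Given $\beta$, let $\Q$ be the Girsanov probability under which
$(B,\tilde B,\tilde B')$ has, on $[0,T]$, the bounded drift
\[
\big(\beta,\ \tan(\varphi/2)\,n^\top\beta,\ \tan(\varphi/2)\,n'^\top\beta\big).
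\]
Since $\cos\varphi-1+\sin\varphi\tan(\varphi/2)=0$, both $W$ and $W'$ have drift
exactly $\beta$ under $\Q$.

\emph{Step 2: the distance.} In terms of the $\Q$-Brownian motion
$(B^\Q,\tilde B^\Q,\tilde B'^\Q)$,
\begin{align*}
\dd(X-X')={}&(\Delta b+\Delta\sigma\beta)\dd t+\Delta\sigma\,\dd B^\Q\\
&+e\Big((\cos\varphi-1)(\alpha n-\alpha'n')^\top\dd B^\Q
+\sin\varphi\,\big(\alpha\,\dd\tilde B^\Q-\alpha'\dd\tilde B'^\Q\big)\Big).
\end{align*}
The Hessian $(I_d-ee^\top)/r$ of the Euclidean norm annihilates the second line. Hence
\begin{equation}\label{dr}
\dd r_t=\one_{r_t>0}\Big(\langle e,\Delta b+\Delta\sigma\beta\rangle
+\frac{\|(I_d-ee^\top)\Delta\sigma\|^2}{2r_t}\Big)\dd t+\dd M_t,\qquad
\dd\langle M\rangle_t\ge2\sigma_0^2\one_{r_t\ge\delta_t}\dd t,
\end{equation}
where $M$ is a stochastic integral with bounded integrand. The lower bound comes
from $\tilde B^\Q$ and $\tilde B'^\Q$ alone. To justify \eqref{dr} across the diagonal,
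apply It\^o's formula to $(r_t^2+h)^{1/2}$ and let $h\downarrow0$. Dominated convergence
applies because the diffusion coefficient of $X-X'$ is $O(r_t)$ on $[0,T]$.

The drift in \eqref{dr} is at most
\begin{equation}\label{drift}
-mr_t+Ar_t\one_{r_t\le\bar R}+K^b_\LL D_t .
\end{equation}
If $\beta=0$, this holds with $(m,A,\bar R)=(\eta-K^\sigma_x,\ \eta+K^b_x,\ R)$. For a
general admissible $\beta$, we have
$|\Delta\sigma\beta|\le K\min\{\sqrt{2K^\sigma_x}\,r_t,\,2\|\sigma\|_\infty\}$, so it holds with
\[
m=\tfrac12(\eta-K^\sigma_x),\qquad A=\eta+K^b_x+K\sqrt{2K^\sigma_x},\qquad
\bar R=\max\{R,\ 2K\|\sigma\|_\infty/m\}.
\]

\emph{Step 3: contraction.} Define
\[
\psi(r)=\int_0^r\exp\Big(-\frac{A(s\wedge\bar R)^2}{2\sigma_0^2}\Big)\dd s,
\qquad\kappa=\psi'(\bar R).
\]
Then $\kappa\le\psi'\le1$ and $\kappa r\le\psi(r)\le r$. Moreover $\psi'$ is Lipschitz,
so It\^o's formula applies to $\psi$, with
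$\sigma_0^2\psi''(r)=-Ar\psi'(r)\one_{r\le\bar R}$. When $r_t\ge\delta_t$, the second
order term absorbs the middle term of \eqref{drift}. Thus
\begin{equation}\label{psi}
\frac{\dd}{\dd t}\E^\Q[\psi(r_t)]\le-m\kappa\,\E^\Q[r_t]+K^b_\LL D_t+A\delta e^{-t}.
\end{equation}
For point 1, use the constants of the case $\beta=0$. By $(\HH_2)$-4,
\[
m\kappa=(\eta-K^\sigma_x)\exp\Big(-\frac{\eta+K^b_x}{2\sigma_0^2}R^2\Big)>K^b_\LL .
\]
As $D_t\le\E[r_t]$, the right side of \eqref{psi} is at most
$-(m\kappa-K^b_\LL)\E[\psi(r_t)]+A\delta e^{-t}$. Gr\"onwall's lemma gives
$D_t\le Ce^{-ct}(D_0+\delta)$, and $\delta$ is arbitrary. For point 2, insert point 1
in \eqref{psi} to obtain
\begin{equation}\label{Er}
\E^\Q[r_t]\le Ce^{-ct}\big(d_1(\xi,\xi')+\delta\big).
\end{equation}
Choose $\delta=d_1(\xi,\xi')$, or take $W'=W$ if $\xi=\xi'$.
\end{proof}

\subsection{Moments and invariant measure}

\begin{prop}\label{prop:mom}
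Equation \eqref{MV} has a unique invariant measure $\mu^*$ in $\Pc_2$, and $\mu^*$ has
moments of all orders. Let $\beta$ be admissible, and let $W-\int_0^\cdot\beta_s\dd s$ be
a Brownian motion on $[0,T]$ under $\Q\sim\P$. Then, for $l\ge2$ and $t\le T$,
\begin{equation}\label{mom}
\E^\Q|X_t|^l\le e^{-\eta t}|x|^l+C_l(1+\|\mu\|_k)^l,\qquad
\E^\Q[V(\Xi_t)^l]\le C_lV(\xi)^l .
\end{equation}
The second bound extends to all $l\ge0$ by Jensen's inequality.
\end{prop}

\begin{proof}
Let $(\pi_t)$ be the flow of laws started from the Dirac mass at $0$. Theorem
\ref{thm:coupling}-1 gives $\W_k(\pi_t,\pi_{t+s})\le Ce^{-ct}$ for $s\le1$. So $\pi_t$
converges in $\Pc_k$ to some $\mu^*$, and
$\|\mu_t\|_k\le\|\pi_t\|_k+\W_k(\mu_t,\pi_t)\le C(1+\|\mu\|_k)$. In both regimes it follows that
\[
\langle y,b(y,\mu_t)+\sigma(y,\mu_t)\beta_t\rangle\le-\eta|y|^2+C(1+\|\mu\|_k)|y|.
\]
Since $\sigma$ is bounded, It\^o's formula and Young's inequality yield
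$\frac{\dd}{\dd t}\E^\Q|X_t|^l\le-\eta\,\E^\Q|X_t|^l+C_l(1+\|\mu\|_k)^l$, which gives the
first bound. Integrating it against $\mu(\dd x)$, with $\beta=0$ and $l=p$, gives
$\|\mu_t\|_p\le C(1+\|\mu\|_p)$. The second bound follows.

In particular each moment of $\pi_t$ is bounded in $t$, so $\mu^*$ has all moments.
It is invariant because $\W_k(\mu^*_s,\pi_{t+s})\le C\W_k(\mu^*,\pi_t)\to0$ as
$t\to\infty$. It is unique by Theorem \ref{thm:coupling}-1.
\end{proof}

For the coupling and the probability $\Q$ of Theorem \ref{thm:coupling}-2, the
Cauchy-Schwarz and Jensen inequalities now give, for $t\le T$,
\begin{equation}\label{key}
\E^\Q[\rho(\Xi_t,\Xi'_t)]
\le\E^\Q\big[(V(\Xi_t)+V(\Xi'_t))^{2q+2-k}\big]^{1/2}\,
\E^\Q\big[d_k(\Xi_t,\Xi'_t)^k\big]^{\epsilon/2}
\le Ce^{-ct}\rho(\xi,\xi').
\end{equation}
From here on, the two regimes are treated together.

\section{The Ergodic Distribution Dependent BSDE}\label{sec:EBSDE}

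\begin{hyp}[$\HH_0$]
The generator $f:\X\times\R^{1\times d}\to\R$ satisfies, for all $\xi,\xi',z,z'$,
\[
|f(\xi,z)-f(\xi',z')|\le C\big(V(\xi)+V(\xi')\big)^q\,d_1(\xi,\xi')^\epsilon+K|z-z'|.
\]
\end{hyp}

By \eqref{rho}, this gives $\sup_z[f(\cdot,z)]\le C$ and $\|f(\cdot,0)\|_V<\infty$. A
\emph{Markovian solution} is a triple $(u,\zeta,\lambda)$, with $u,\zeta$ Borel on $\X$,
such that for every $\xi$ the processes $Y=u(\Xi^\xi)$ and $Z=\zeta(\Xi^\xi)$ satisfy
\eqref{EBSDE}, and $\E\int_0^T|Z_s|^2\dd s<\infty$ for all $T$. Put $\xi^*=(0,\mu^*)$.

\begin{thm}\label{thm:main}
Assume $(\HH_0)$, together with $(\HH_1)$ or $(\HH_2)$. There is a Markovian solution
$(\bar u,\bar\zeta,\lambda)$ such that
\begin{enumerate}
\item $\bar u(\xi^*)=0$,
\item $\|\bar u\|_V<\infty$, that is, $|\bar u(x,\mu)|\le C(1+|x|+\|\mu\|_{2q+2})^{q+1}$,
\item $[\bar u]<\infty$, that is,
\[
|\bar u(\xi)-\bar u(\xi')|\le C
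\begin{cases}
(V(\xi)+V(\xi'))^{q}\,\big(|x-x'|+\W_2(\mu,\mu')\big)^{\epsilon}&\text{under }(\HH_1),\\
(V(\xi)+V(\xi'))^{q+1/2}\,\big(|x-x'|+\W_1(\mu,\mu')\big)^{\epsilon/2}&\text{under }(\HH_2).
\end{cases}
\]
\end{enumerate}
Let $(u,\zeta,\lambda')$ be any Markovian solution. If $u$ satisfies 2, then
$\lambda'=\lambda$. If $u$ satisfies 1, 2 and 3, then $u=\bar u$, and
$\zeta(\Xi^\xi)=\bar\zeta(\Xi^\xi)$ holds $\dd t\otimes\P$-a.e.\ for every $\xi$.
\end{thm}

\subsection{Two estimates in finite horizon}

Let $g$ be Borel with $\|g\|_V<\infty$. By \cite{PP}, the equation
\begin{equation}\label{BSDE}
Y_t=g(\Xi_T)+\int_t^Tf(\Xi_s,Z_s)\dd s-\int_t^TZ_s\,\dd W_s,\qquad t\le T,
\end{equation}
has a unique solution adapted to the filtration of $W$ with
$\E[\sup_t|Y_t|^2+\int_0^T|Z_s|^2\dd s]<\infty$. The number $S_Tg(\xi):=Y_0$ does not
depend on the choice of the Brownian motion. For fixed $\mu$, \eqref{BSDE} is an
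ordinary Markovian BSDE with time dependent coefficients. Its Markov property
\cite[Section 4.1]{EPQ} reads
\begin{equation}\label{markov}
Y_t=S_{T-t}g(\Xi_t)\quad\text{a.s.}
\end{equation}
The operator $S_T$ commutes with the addition of constants. We set
$\bar S_Tg=S_Tg-S_Tg(\xi^*)$.

For two processes $Z,Z'$, we have $f(\Xi,Z)-f(\Xi,Z')=(Z-Z')\beta$ with the admissible process
\begin{equation}\label{beta}
\beta=\frac{f(\Xi,Z)-f(\Xi,Z')}{|Z-Z'|^2}\,(Z-Z')^\top\one_{Z\ne Z'} .
\end{equation}
Apply this to the solutions with the same $\xi$ and terminal functions $g$ and $h$.
With $L=\exp(\int_0^T\beta^\top\dd W-\frac12\int_0^T|\beta|^2\dd s)$, Girsanov's theorem gives
\begin{equation}\label{lin}
(S_Tg-S_Th)(\xi)=\E\big[L\,(g-h)(\Xi_T)\big],\qquad\E[L]=1,\qquad\E[L^{-1}]\le e^{K^2T}.
\end{equation}
Here and below, the stochastic integrals are true martingales under the new
probability $\Q$. Indeed its density is square integrable, so
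$\E^\Q[(\int_0^T|Z_s|^2\dd s)^{1/2}]<\infty$. From \eqref{lin} and \eqref{mom},
\begin{equation}\label{stab}
\|S_Tg-S_Th\|_V\le C\|g-h\|_V\qquad\text{for all }T\ge0.
\end{equation}

\begin{lem}\label{lem:reg}
If $[g]<\infty$, then $[S_Tg]\le C(1+[g])$ for all $T\ge0$.
\end{lem}

\begin{proof}
Take the coupling of Theorem \ref{thm:coupling}-2. Let $(Y,Z)$ solve \eqref{BSDE} for
$(\xi,W)$, let $(Y',Z')$ solve it for $(\xi',W')$, and define $\beta$ by \eqref{beta}. Then
\begin{align*}
Y_0-Y'_0={}&g(\Xi_T)-g(\Xi'_T)+\int_0^T\big(f(\Xi_s,Z'_s)-f(\Xi'_s,Z'_s)\big)\dd s\\
&-\int_0^TZ_s(\dd W_s-\beta_s\dd s)+\int_0^TZ'_s(\dd W'_s-\beta_s\dd s).
\end{align*}
Both stochastic integrals have mean zero under $\Q$. By \eqref{key},
\[
|Y_0-Y'_0|\le C\Big([g]e^{-cT}+\int_0^Te^{-cs}\dd s\Big)\rho(\xi,\xi').\qedhere
\]
\end{proof}

Thus $S_T$ preserves the class $\{[g]<\infty\}$, and on this class \eqref{markov} gives
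$S_{t+s}=S_tS_s$.

By the first bound of \eqref{mom} with $l=p$, there are $t_0>0$ and $C_0\ge1$ such
that, for every admissible drift,
\begin{equation}\label{lyap}
\E^\Q|X_s|^{q+1}\le\tfrac12|x|^{q+1}+C_0\qquad\text{when }\mu=\mu^*\text{ and }s\ge t_0 .
\end{equation}
Put $U(x,x')=|x|^{q+1}+|x'|^{q+1}$. We call a number $t\ge t_0$ a
\emph{$\delta$-meeting horizon} if, whenever $U(x,x')\le16C_0$, there are a coupling and
a number $s\in[t_0,t]$ such that the processes started at $(x,\mu^*)$ and $(x',\mu^*)$ satisfy
\begin{equation}\label{meet}
\P\big(\rho(\Xi_s,\Xi'_s)\le\delta\big)\ge\tfrac12 .
\end{equation}
By \eqref{key} with $\beta=0$ and Markov's inequality, such a $t$ exists for every $\delta>0$.

\begin{lem}\label{lem:forget}
Let $[g],[h]<\infty$, and let $t$ be a $\delta$-meeting horizon. There are $C_t,c_t>0$,
independent of $\delta,g,h$, such that
\[
\|\bar S_Tg-\bar S_Th\|_V\le(1+[g]+[h])\,\big(C\delta+C_te^{-c_tT}\big),\qquad T\ge0 .
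\]
As $\delta$ is arbitrary, the left side tends to $0$ when $T\to\infty$, uniformly for
bounded $[g]$ and $[h]$.
\end{lem}

\begin{proof}
Put $w_T=S_Tg-S_Th$. By Lemma \ref{lem:reg}, $[w_T]\le H:=C(1+[g]+[h])$ for all $T$.

\emph{Step 1: $\mu=\mu^*$.} In this step we omit $\mu^*$ from the notation. Let
\[
a=\frac{e^{-K^2t}}8,\qquad\theta=\frac a{4C_0},\qquad
N_T=\sup_{\tau\ge T}\ \sup_{x,x'}\frac{w_\tau(x)-w_\tau(x')}{1+\theta U(x,x')}.
\]
By \eqref{rho}, $N_0\le CH/\theta$. We claim that
\begin{equation}\label{rec}
N_{T+t}\le(1-a/2)N_T+aH\delta .
\end{equation}
Fix $\tau\ge T+t$ and $x,x'$, and write $U=U(x,x')$. If $U\le16C_0$, take the coupling
and the time $s$ of \eqref{meet}. Otherwise take any coupling and $s=t$. Set
$v=w_{\tau-s}$. Applying \eqref{lin} on $[0,s]$, once with $W$ and once with $W'$, we
get densities $L,L'$ such that
\[
w_\tau(x)=\E[L\,v(X_s)],\qquad w_\tau(x')=\E[L'v(X'_s)].
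\]
Let $G=\{\rho(\Xi_s,\Xi'_s)\le\delta\}$, and let $\Lambda$ be a random variable with
$0\le\Lambda\le(L\wedge L')\one_G$ and $\E\Lambda<1$. Then
\[
w_\tau(x)-w_\tau(x')=\E\big[\Lambda\,(v(X_s)-v(X'_s))\big]
+\E\big[(L-\Lambda)v(X_s)\big]-\E\big[(L'-\Lambda)v(X'_s)\big].
\]
The first term is at most $H\delta\,\E\Lambda$. The other two integrate $v$ against two
positive measures with the same mass $1-\E\Lambda$. Integrate the inequality
$v(y)-v(y')\le N_T(1+\theta U(y,y'))$ against the product of these measures, and
divide by that mass. Using \eqref{lyap} and $2\theta C_0=a/2$, we obtain
\begin{equation}\label{two}
w_\tau(x)-w_\tau(x')\le H\delta\,\E\Lambda
+N_T\Big(1-\E\Lambda+\frac a2+\frac{\theta U}2\Big).
\end{equation}
If $U>16C_0$, then $\theta U>4a$, and we take $\Lambda=0$. If $U\le16C_0$, we can take
$\E\Lambda=a$, because the Cauchy-Schwarz inequality gives
\[
\tfrac14\le\P(G)^2\le\E\big[(L\wedge L')\one_G\big]\;\E\big[L^{-1}+L'^{-1}\big]
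\le2e^{K^2t}\,\E\big[(L\wedge L')\one_G\big].
\]
In both cases the bracket in \eqref{two} is at most $(1-a/2)(1+\theta U)$, since
$a\le1/2$. This proves \eqref{rec}. Since $N_T$ is non-increasing, iteration gives
\begin{equation}\label{NT}
N_T\le(1-a/2)^{\lfloor T/t\rfloor}\,CH/\theta+2H\delta .
\end{equation}

\emph{Step 2: general $\mu$.} By \eqref{lin}, $w_{2T}(\xi)=\E[L\,w_T(X_T,\mu_T)]$. Moreover
\[
|w_T(X_T,\mu_T)-w_T(\xi^*)|\le
H\rho\big((X_T,\mu_T),(X_T,\mu^*)\big)+N_T\big(1+|X_T|^{q+1}\big),
\]
and $\W_k(\mu_T,\mu^*)\le Ce^{-cT}V(\xi)$ by Theorem \ref{thm:coupling}-1. Hence \eqref{mom} gives
\[
|w_{2T}(\xi)-w_T(\xi^*)|\le C\big(He^{-cT}+N_T\big)V(\xi)^{q+1}.
\]
Using this at $\xi$ and at $\xi^*$, we find
$\|w_{2T}-w_{2T}(\xi^*)\|_V\le C(He^{-cT}+N_T)$. We conclude by \eqref{NT}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
\underline{\textbf{Existence:}}
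By Lemma \ref{lem:reg}, $[S_s0]\le C$ for all $s$. Lemma \ref{lem:forget} with $g=S_s0$
and $h=0$ then gives $\sup_s\|\bar S_{T+s}0-\bar S_T0\|_V\to0$. So
\[
\bar u:=\lim_{T\to\infty}\bar S_T0
\]
exists for $\|\cdot\|_V$, and it satisfies 1, 2 and 3. The function
$S_t\bar S_T0-\bar S_{T+t}0$ is constant on $\X$. Letting $T\to\infty$ and using
\eqref{stab}, we get $S_t\bar u=\bar u+\gamma(t)$ for some number $\gamma(t)$. The
semigroup property makes $\gamma$ additive.

Let $(Y^T,Z^T)$ solve \eqref{BSDE} with $g=\bar u$. By \eqref{markov},
$Y^T_t=\bar u(\Xi_t)+\gamma(T-t)$. Both $Y^T$ and $\bar u(\Xi)$ are continuous, so
$\gamma$ is continuous, and $\gamma(t)=\lambda t$ for some $\lambda$. Therefore
$(\bar u(\Xi),Z^T,\lambda)$ satisfies \eqref{EBSDE} on $[0,T]$. By uniqueness for
\eqref{BSDE}, the $Z^T$ are the restrictions of a single process $Z$.

It remains to write $Z$ as a function of $\Xi$, which we do by the classical
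covariation formula. For $j\ge1$, set
$\zeta_j(\xi)=j\,\E[\bar u(\Xi^\xi_{1/j})W_{1/j}^\top]$. This function is continuous on
$\X$, by point 3, \eqref{mom} and the $L^2$-continuity of Lipschitz SDEs in their
data. With $F_s=f(\Xi_s,Z_s)-\lambda$, the Markov property of $\Xi$ and \eqref{EBSDE} give
\[
\zeta_j(\Xi_t)=\E\Big[j\int_t^{t+1/j}Z_s\,\dd s\,\Big|\,\F_t\Big]
-j\,\E\Big[(W_{t+1/j}-W_t)^\top\int_t^{t+1/j}F_s\,\dd s\,\Big|\,\F_t\Big].
\]
The last term is bounded by $C\,\E[\int_t^{t+1/j}F_s^2\dd s\,|\,\F_t]^{1/2}$, which tends
to $0$ a.s. For a.e.\ $t$, the averages $j\int_t^{t+1/j}Z_s\dd s$ converge a.s.\ to
$Z_t$ by Lebesgue's differentiation theorem, and their supremum is square integrable
by the Hardy-Littlewood maximal inequality. Conditional dominated convergence gives
$\zeta_j(\Xi_t)\to Z_t$, $\dd t\otimes\P$-a.e., for every $\xi$. We define
$\bar\zeta=\lim_j\zeta_j$ where the limit exists, and $\bar\zeta=0$ elsewhere.

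\smallskip
\underline{\textbf{Uniqueness:}}
If $u$ satisfies 2, uniqueness for \eqref{BSDE} gives $S_Tu=u+\lambda'T$. By
\eqref{stab}, $u-\bar u+(\lambda'-\lambda)T$ stays bounded for $\|\cdot\|_V$ as
$T\to\infty$, so $\lambda'=\lambda$. If $u$ also satisfies 1 and 3, then
$u-\bar u=\bar S_Tu-\bar S_T\bar u$, which tends to $0$ by Lemma \ref{lem:forget}.
Hence $u=\bar u$, and uniqueness for \eqref{BSDE} identifies $Z$.
\end{proof}

\section{Long-time behavior of McKean-Vlasov BSDEs}\label{sec:LTB}

By \eqref{rho}, the terminal functions allowed in \cite[Section 4]{DR} satisfy
$[g]<\infty$. The next result therefore contains Theorems 4.1 and 4.3 of that paper.

\begin{thm}\label{thm:LTB}
Under the assumptions of Theorem \ref{thm:main}, let $[g]<\infty$. Then
$\sup_T\|S_Tg-\lambda T\|_V<\infty$, and there is $\ell\in\R$ such that
\[
\|S_Tg-\lambda T-\bar u-\ell\|_V\longrightarrow0\qquad\text{as }T\to\infty .
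\]
If $\sigma(\cdot,\mu^*)$ is uniformly elliptic, as it is under $(\HH_2)$, this norm is at
most $C_ge^{-cT}$.
\end{thm}

\begin{proof}
Put $w_T=S_Tg-S_T\bar u=S_Tg-\lambda T-\bar u$. The first claim follows from
\eqref{stab}. By Lemma \ref{lem:forget}, $\omega_T:=\|w_T-w_T(\xi^*)\|_V\to0$. For every
$s\ge0$, \eqref{lin} and \eqref{mom} give
\[
|w_{T+s}(\xi^*)-w_T(\xi^*)|
=\big|\E\big[L\,\big(w_T(\Xi_s^{\xi^*})-w_T(\xi^*)\big)\big]\big|\le C\omega_T .
\]
So $w_T(\xi^*)$ has a limit $\ell$, and $\|w_T-\ell\|_V\le C\omega_T$.

For the rate, it suffices by Lemma \ref{lem:forget} to find one $t$ which is a
$\delta$-meeting horizon for all $\delta>0$. The frozen coefficients $b(\cdot,\mu^*)$ and
$\sigma(\cdot,\mu^*)$ satisfy $(\HH_2)$ with $K^b_\LL=0$. Let $U(x,x')\le16C_0$, and use
the coupling \eqref{coupling} for these coefficients, with $\beta=0$ and a cut-off
parameter $\delta'\in(0,1]$. By \eqref{dr} and \eqref{drift}, the drift of
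$1-\exp(-r_s)$ is at most
\[
Ar_s-\sigma_0^2\exp(-r_s)\one_{r_s\ge\delta'}
\le(A+\sigma_0^2)r_s-\sigma_0^2\one_{r_s\ge\delta'} .
\]
Together with \eqref{Er}, this gives $\int_0^\infty\P(r_s\ge\delta')\dd s\le C_1$, where
$C_1$ does not depend on $\delta',x,x'$. Put $t=t_0+5C_1$. Then
$\P(r_s\ge\delta')\le1/4$ for some $s\in[t_0,t]$. By \eqref{mom}, we also have
$\P(V(\Xi_s)+V(\Xi'_s)>C_2)\le1/4$ for a fixed $C_2\ge1$. Outside these two events,
$\rho(\Xi_s,\Xi'_s)\le C_2^{q+1}(\delta')^{k\epsilon/2}$. Choosing $\delta'$ small enough
gives \eqref{meet} for any prescribed $\delta$.
\end{proof}

\end{document}
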